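\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\lt}{\widetilde{\mathfrak{l}}}
\newcommand{\red}{\mathrm{red}}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Sp}{Sp}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
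\newtheorem{thmintro}{Theorem}
\newtheorem{propintro}[thmintro]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Primitive homogeneous varieties]{PRIMITIVE HOMOGENEOUS VARIETIES AND NONREDUCED SUBGROUPS IN POSITIVE CHARACTERISTIC}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that in characteristic at least $7$ every faithful primitive action of a smooth connected algebraic group has reduced stabilizers. Thus a subgroup scheme with maximal reduced part, parabolic or not, is the product of that reduced part with the kernel of an isogeny. More generally, we describe all subgroup schemes of a reductive group whose reduced part normalizes neither a proper parabolic subgroup nor a noncentral torus. Up to a diagonalizable quotient, they are products of kernels of isogenies along a chain of reductive subgroups. We then construct exotic subgroups showing that the condition on tori is needed, however large the characteristic.
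\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Let $k$ be an algebraically closed field of characteristic $p>0$. A variety which is homogeneous under a smooth connected algebraic group $G$ is a quotient $G/H$, where the subgroup scheme $H$ may be nonreduced. Classifying such varieties therefore involves two problems: finding the smooth subgroups $X$ of $G$, and finding, for each of them, the subgroup schemes $H$ with $H_{\red}=X$.

Much is known on the first problem, in particular on maximal subgroups \cite{Sei,LS}. The second one is solved when $X$ is parabolic. For $p\geq 5$, Wenzel \cite{Wen} and Haboush and Lauritzen \cite{HL} proved that $H$ is built from Frobenius kernels. In the form recalled in \cite{Sot}, it is the product of $X$ with Frobenius kernels of the members of a chain of reduced parabolic subgroups. Maccan \cite{Mac1,Mac2} treated $p=2$ and $3$, and \cite{BMS} deals with arbitrary base fields. The main result of \cite{Mac1} concerns maximal parabolic subgroups: if $G$ acts faithfully on a projective homogeneous variety of Picard rank one, then the stabilizers are reduced, with two exceptions in type $G_2$ and characteristic $2$. These arguments use a maximal torus contained in $X$, which reduces the question to one on roots. In general there is no such torus, and the Lie algebra of $H$ need not resemble that of a smooth group. For instance, the automorphism group scheme of $k[t]/(t^p)$ is a subgroup of $\GL_p$ whose Lie algebra is the Witt algebra.

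\medskip
In this paper we solve the second problem for all maximal subgroups when $p\geq 7$. Call a homogeneous variety \emph{primitive} if every equivariant morphism to another homogeneous variety is either finite or constant. For projective varieties under a semisimple group, this is the condition of having Picard rank one. The other examples include $G/X$ for every maximal connected subgroup $X$, and for every finite subgroup $X$ lying in no proper subgroup of positive dimension.

\begin{thmintro}\label{thm:primitive}
Let $p\geq 5$ and let $G$ be a smooth connected algebraic group, with no simple quotient of type $E_8$ if $p=5$. If $G$ acts faithfully on a primitive homogeneous variety, then the stabilizers are reduced.
\end{thmintro}

Without faithfulness, the conclusion reads $H=(\ker\varphi)H_{\red}$ for a purely inseparable isogeny $\varphi$ with source $G$. So the classification of maximal smooth subgroups is also a classification of the corresponding homogeneous varieties, with no separability assumption.

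Our method applies well beyond maximal subgroups. Let $G$ be reductive. We call a smooth subgroup $X$ \emph{strongly irreducible} if it normalizes no proper parabolic subgroup and no noncentral torus. This holds whenever $X^0$ lies in no proper parabolic subgroup. For $G=\GL_n$, it means that $X$ is an irreducible and primitive linear group, possibly finite. By analogy with the parabolic case, a subgroup with reduced part $X$ is said to be \emph{of standard type} if it has the form
\[
K_0K_1\cdots K_s\,X,
\]
where $G=M_0\supset M_1\supset\dots\supset M_s\supset X^0$ are reductive subgroups, $K_i$ is the kernel of a purely inseparable isogeny with source $M_i$, and $X$ normalizes all the $M_i$ and $K_i$.

\begin{thmintro}\label{thm:structure}
Let $p\geq 7$ and let $H$ be a subgroup scheme of a reductive group $G$, such that $H_{\red}$ is strongly irreducible. Then $H$ is contained in a subgroup $H^+$ of standard type with the same reduced part, such that $H^0$ is normal in $(H^+)^0$ with diagonalizable quotient.

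If $H_{\red}$ normalizes no reductive subgroup of $G$ having a factor of type $A_{n-1}$ with $p\mid n$, then $H$ itself is of standard type.
\end{thmintro}

One might expect the same conclusion as soon as $H_{\red}$ lies in no proper parabolic subgroup. This is false, and not only for small primes.

\begin{propintro}\label{prop:exotic}
For every $p\geq 5$, the group $\Sp_{2p}$ has a subgroup scheme whose reduced part lies in no proper parabolic subgroup, and which does not satisfy the conclusion of Theorem \ref{thm:structure}.
\end{propintro}

Let us mention the closest earlier results outside the parabolic case. Knop \cite{Kno} classified the subgroup schemes of semisimple groups of rank one. Premet and Stewart \cite{PS} classified the maximal subalgebras of exceptional Lie algebras in good characteristic, which bears directly on Theorem \ref{thm:primitive} for those groups. Herpel and Stewart \cite{HS} proved that normalizers of subalgebras are smooth when $p$ is large in terms of the root system. Our bound on $p$ is independent of the rank, and we use no list of maximal subgroups or subalgebras. The main external input is Premet's characterization of classical simple Lie algebras by the absence of sandwich elements \cite{Pre1,Pre2}. We also borrow two ideas from the theory of complete reducibility: testing a subalgebra on the orbit of a basis, as in McNinch \cite{McN}, and the finiteness of maps between quotients of spaces of tuples, as in Vinberg \cite{Vin} and Martin \cite{Mar}.

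\medskip
The paper is organized as follows. Section \ref{sec1} gathers the results that we quote and the first properties of strong irreducibility. In Section \ref{sec2} we show that a Lie subalgebra which is stable under a strongly irreducible group has a smooth normalizer. This takes three steps: excluding solvable subalgebras, excluding nonclassical simple ones, and integrating those which remain. Type $A_{n-1}$ requires a separate argument in the first and last steps. In Section \ref{sec3} we deduce the two theorems and construct the exotic subgroups. Our method does not reach characteristics $2$ and $3$, nor type $E_8$ in characteristic $5$, and we end with the question of what happens there.

\section{Preliminary work on irreducibility}\label{sec1}

\subsection{Setting and notation}

From now on $p\geq 5$. Algebraic groups are group schemes of finite type over $k$, and subgroups are closed subgroup schemes. Kernels, centers, centralizers and normalizers are schematic; in particular, an action is faithful if its schematic kernel is trivial. Tori, reductive groups, semisimple groups and parabolic subgroups are understood to be smooth and connected. For an algebraic group $H$, we write
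\begin{itemize}
\item $H^0$ for its identity component and $H_{\red}$ for its reduced part,
\item $H_{(r)}$ for its $r$-th Frobenius kernel,
\item $Z(H)$ for its center, and $H_{\ad}=H/Z(H)$ when $H$ is reductive.
\end{itemize}
We say that $p$ is \emph{admissible} for a reductive group if $p\geq 7$, or if $p=5$ and the group has no factor of type $E_8$. An admissible prime is good: for every closed subsystem $\Psi$ of the root system $\Phi$, the group $\Z\Phi/\Z\Psi$ has no $p$-torsion \cite[I.4]{SS}.

For large $r$ the quotient $H/H_{(r)}$ is smooth \cite[VII$_{\mathrm A}$, 8.3]{SGA3}, so that $H=H_{(r)}H_{\red}$. This has the following consequence.

\begin{lemma}\label{lem:lift}
Let $f\colon A\to B$ be a faithfully flat homomorphism and $I\subset B$ an infinitesimal subgroup. Then $I\subset f(A_{(r)})$ for large $r$.
\end{lemma}

\begin{proof}
Set $E=f^{-1}(I)$. Then $I=f(E)=f(E_{(r)}E_{\red})$ for large $r$, and $f(E_{\red})$ is trivial.
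\end{proof}

\subsection{Results on Lie algebras}

All Lie algebras are finite-dimensional. We call a Lie algebra \emph{classical} if it is the quotient of $\lt=\Lie\widetilde L$ by its center, for a simply connected semisimple group $\widetilde L$; exceptional types are allowed. A \emph{sandwich} is an element $c$ such that $(\ad c)^2=0$.

\begin{theorem}\label{thm:lie}
\leavevmode
\begin{enumerate}[(a)]
\item {\rm(Block \cite{Blo2})} If a Lie algebra has no nonzero solvable ideal, then each of its minimal ideals has the form $\mathfrak s\otimes k[t_1,\dots,t_m]/(t_1^p,\dots,t_m^p)$, with $\mathfrak s$ simple and $m\geq 0$.
\item {\rm(Premet \cite{Pre1,Pre2})} A simple Lie algebra with no nonzero sandwich is classical.
\item {\rm(\cite{Blo1,vdK})} Let $\m$ be the classical Lie algebra associated to $\widetilde L$, and $L_{\ad}$ the adjoint group. Then $\m$ is a direct sum of simple ideals, it is the derived algebra of $\Lie L_{\ad}$, and $\Der\m=\Lie L_{\ad}$. The Lie algebra $\lt$ is perfect and is the universal central extension of $\m$.
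\end{enumerate}
\end{theorem}

By (c), the group scheme $\Aut(\m)$ is smooth, with identity component $L_{\ad}$. Recall also that if $\widetilde L$ is simple and not of type $A_{n-1}$ with $p\mid n$, then $\lt=\m$ carries a nondegenerate invariant bilinear form, unique up to a scalar.

\begin{theorem}\label{thm:verygood}
Let $G$ be simple adjoint, not of type $A$, with $p$ admissible.
\begin{enumerate}[(a)]
\item {\rm(\cite{LMT})} A subalgebra of $\Lie G$ consisting of nilpotent elements lies in the Lie algebra of the unipotent radical of a Borel subgroup.
\item {\rm(\cite[Theorem 1.2]{BMRT})} The centralizer in $G$ of any subalgebra of $\Lie G$ is smooth.
\end{enumerate}
\end{theorem}

Part (a) requires $p$ not to be a torsion prime for $G$, and part (b) requires $p$ to be very good. Both conditions follow from our assumptions. Both fail for $\PGL_n$ when $p\mid n$, which is why type $A$ is treated separately below.

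\subsection{Strongly irreducible groups}

\begin{definition}
A group $\Gamma$ acting by automorphisms on a reductive group $M$ is \emph{strongly irreducible} on $M$ if every $\Gamma$-stable smooth connected solvable subgroup of $M$ is central. For a smooth group $X$ normalizing $M$, we apply this to $\Gamma=X(k)$.
\end{definition}

For a subgroup $X\subset M$ this agrees with the definition given in the Introduction. Indeed, the normalizer of a nontrivial smooth connected unipotent subgroup has its $k$-points in a proper parabolic subgroup \cite{BT}. Since $X^0$ centralizes any torus that it normalizes, $X$ is strongly irreducible whenever $X^0$ lies in no proper parabolic subgroup.

\begin{lemma}\label{lem:inherit}
Let $\Gamma$ be strongly irreducible on $M$.
\begin{enumerate}[(a)]
\item Every $\Gamma$-stable smooth connected subgroup of $M$ is reductive, and semisimple if $M$ is. Moreover, $\Gamma$ is strongly irreducible on it.
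\item The group $\Gamma$ is strongly irreducible on the quotient of $M$ by any $\Gamma$-stable normal subgroup which is central or infinitesimal.
\item If $M$ is adjoint, the stabilizer in $\Gamma$ of a simple factor is strongly irreducible on that factor.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), the radical of the subgroup is central in $M$, as is any of its stable smooth connected solvable subgroups. For (b), take the reduced identity component of the preimage of a stable solvable subgroup. For (c), take the product of its distinct $\Gamma$-translates, which lie in distinct simple factors.
\end{proof}

\begin{lemma}\label{lem:closed}
Let $\Gamma$ be strongly irreducible on an adjoint semisimple group $G$, and let $x=(x_1,\dots,x_d)$ be a basis of a $\Gamma$-stable subspace of $\g=\Lie G$. Then the $G$-orbit of $x$ in $\g^d$ is closed.
\end{lemma}

\begin{proof}
Fix the norm $\|\lambda\|^2=\sum_{\alpha}\langle\alpha,\lambda\rangle^2$ on cocharacters, which is invariant under all automorphisms of $G$. To a point $x$ with nonclosed orbit, Kempf \cite[Theorem 3.4]{Kem} associates a proper parabolic subgroup $P(x)$, defined by the optimal cocharacters driving $x$ to the closed orbit in its orbit closure. The construction is canonical, so $P(\gamma x)=\gamma P(x)$ for $\gamma\in\Gamma$. For the same reason $P(x\cdot a)=P(x)$ for $a\in\GL_d(k)$, as changes of basis commute with $G$. Since $\gamma x$ has the form $x\cdot a$, the unipotent radical of $P(x)$ would be $\Gamma$-stable, a contradiction.
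\end{proof}

In type $A$ we use associative algebras instead. Every automorphism of $\PGL(V)$ is induced either by an automorphism $\sigma$ of $\End(V)$, or by an anti-automorphism $\sigma$ via $g\mapsto\sigma(g)^{-1}$. It acts on $\mathfrak{pgl}(V)$ as $\sigma$ or $-\sigma$ respectively. Given $\Gamma$ acting on $\PGL(V)$, we call a subspace of $\End(V)$ \emph{stable} if it is preserved by every $\sigma$ which induces an element of $\Gamma$.

\begin{lemma}\label{lem:assoc}
If $\Gamma$ is strongly irreducible on $\PGL(V)$, then every stable unital associative subalgebra $A\subset\End(V)$ is simple.
\end{lemma}

\begin{proof}
Let $J$ be the Jacobson radical of $A$. The image of $1+J$ in $\PGL(V)$ is a $\Gamma$-stable smooth connected unipotent subgroup, so $J=0$. The units of the center of $A$ then give a $\Gamma$-stable torus, so this center is $k$.
\end{proof}

\section{Stable subalgebras}\label{sec2}

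In this section, $G$ is an adjoint semisimple group for which $p$ is admissible, $\g$ is its Lie algebra, and $\Gamma$ is strongly irreducible on $G$. Our aim is the following result, in which the subalgebra is not assumed to be restricted.

\begin{theorem}\label{thm:key}
Let $\h\subset\g$ be a $\Gamma$-stable Lie subalgebra and set $\m=[\h,\h]$. Then $N_G(\m)$ is smooth, and $M=N_G(\m)^0$ is semisimple. Moreover, there is a product $L$ of simple factors of $M$ such that, for a maximal torus $T$ of $M$ with root spaces $\g_\alpha\subset\Lie M$,
\begin{equation}\label{eq:squeeze}
\bigoplus_{\alpha\in\Phi(L)}\g_\alpha\ \subset\ \h\ \subset\ \mathfrak t_L\oplus\bigoplus_{\alpha\in\Phi(L)}\g_\alpha ,
\end{equation}
where $\mathfrak t_L\subset\Lie T$ is the common kernel of the $d\beta$ for $\beta\in\Phi(M)\setminus\Phi(L)$.
\end{theorem}

\subsection{Solvable subalgebras}

\begin{proposition}\label{prop:solvable}
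The Lie algebra $\g$ has no nonzero $\Gamma$-stable solvable subalgebra.
\end{proposition}

\begin{proof}
Assume there is one. Taking the last nonzero term of its derived series, projecting to a simple factor and using Lemma \ref{lem:inherit}(c), we may assume that it is abelian and that $G$ is simple. Its $p$-envelope is then abelian, and is the direct sum of its subspaces $\mathfrak s$ and $\mathfrak n$ of semisimple and nilpotent elements. Both are $\Gamma$-stable restricted subalgebras.

\textbf{Step 1}: $\mathfrak s=0$. The subgroup $S$ of height one with Lie algebra $\mathfrak s$ is isomorphic to $\mu_p^r$. The group $C=C_G(S)^0$ is reductive \cite[A.8.12]{CGP} and contains $S$ in its center, so $S$ lies in a maximal torus $T$ of $G$. The roots of $C$ form the closed subsystem $\Psi\subset\Phi$ of roots which are trivial on $S$. As $G$ is adjoint, $Z(C)$ has character group $\Z\Phi/\Z\Psi$. This group surjects onto $(\Z/p)^r$ and has no $p$-torsion. If $r>0$ it is therefore infinite, and the radical of $C$ is a nontrivial $\Gamma$-stable torus. Hence $r=0$.

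\textbf{Step 2}: $\mathfrak n=0$ if $G$ is not of type $A$. By Theorem \ref{thm:verygood}(a), the orbit of a basis of $\mathfrak n$ has $0$ in its closure. This orbit is closed by Lemma \ref{lem:closed}, so $\mathfrak n=0$.

\textbf{Step 3}: $\mathfrak n=0$ if $G=\PGL(V)$. Otherwise, the kernel of the $p$-mapping on $\mathfrak n$ is a nonzero subspace. Each of its elements has a unique lift to $\End(V)$ with zero $p$-th power; let $W$ be the set of these lifts. Commutators of elements of $W$ are scalars, so Jacobson's formula gives $(a+b)^p=0$ for $a,b\in W$. Thus $W$ is a stable subspace, on which the commutator is an alternating form.

The unital algebra $A$ generated by $W$ is simple by Lemma \ref{lem:assoc}. An element of the radical of the form is central in $A$ and nilpotent, so the form is nondegenerate. Choose a symplectic basis $a_1,b_1,\dots,a_m,b_m$ of $W$, with $m\geq1$. The commutation relations together with $a_i^p=b_i^p=0$ present the matrix algebra $\End(R)$, where $R=k[t_1,\dots,t_m]/(t_1^p,\dots,t_m^p)$, $a_i=\partial/\partial t_i$ and $b_i=t_i$. Hence $A\simeq\End(R)$.

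Let $A_0\subset A$ be spanned by the products of an even number of elements of $W$. It is a stable subalgebra. It is also the centralizer in $A$ of the involution $t_i\mapsto-t_i$ of $R$, so $A_0\simeq\End(R_{\mathrm{even}})\times\End(R_{\mathrm{odd}})$. This contradicts Lemma \ref{lem:assoc}.
\end{proof}

\subsection{Reduction to classical Lie algebras}

\begin{proposition}\label{prop:classical}
If $\h\subset\g$ is a $\Gamma$-stable subalgebra, then $[\h,\h]$ is classical.
\end{proposition}

\begin{proof}
By Proposition \ref{prop:solvable}, $\h$ has no nonzero solvable ideal. The sum $\m$ of its minimal ideals is therefore direct, and has trivial centralizer in $\h$. It is also $\Gamma$-stable.

We recall Kostrikin's observation that the sandwiches of $\m$ are closed under the bracket. Let $C=\ad c$ with $C^2=0$, and $Y=\ad y$ for some $y\in\m$. Then $0=\ad[c,[c,y]]=-2CYC$. If $C'=\ad c'$ also has square zero, all four terms of $(CC'-C'C)^2$ vanish, as claimed. By Jacobson's form of Engel's theorem \cite[II.2]{Jac}, the sandwiches thus span a nilpotent subalgebra of $\m$. This subalgebra is $\Gamma$-stable, hence zero.

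Write a minimal ideal of $\h$ as in Theorem \ref{thm:lie}(a). If $m>0$, the elements of $\mathfrak s\otimes(t_1\cdots t_m)^{p-1}$ are sandwiches of $\m$. So $m=0$, and $\mathfrak s$ is classical by Theorem \ref{thm:lie}(b). Therefore $\m$ is classical and $\m\subset\h\subset\Der\m$. Theorem \ref{thm:lie}(c) now gives $[\h,\h]=\m$.
\end{proof}

It remains to integrate $\m$. We do so by showing that the automorphisms of $\m$ in $L_{\ad}$ extend to $G$.

\begin{proposition}\label{prop:integrate}
Let $\m\subset\g$ be a $\Gamma$-stable classical subalgebra, with adjoint group $L_{\ad}$. Then $C_G(\m)$ is smooth, and every element of $L_{\ad}(k)$ is the restriction to $\m$ of $\Ad(g)$ for some $g\in G(k)$.
\end{proposition}

The projection of $\m$ to a simple factor of $\g$ is a quotient by a sum of simple ideals. It is thus classical, and $L_{\ad}$ acts on it through its own adjoint group. Both assertions can therefore be checked on each simple factor of $G$. By Lemma \ref{lem:inherit}(c), we may assume that $G$ is simple.

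\subsection{Type $A_{n-1}$}

\begin{proof}[Proof of Proposition \ref{prop:integrate} for $G=\PGL(V)$]
By Theorem \ref{thm:lie}(c), the map $\lt\to\m$ has a unique lift $\rho\colon\lt\to\mathfrak{gl}(V)$. Its image is the derived algebra of the preimage of $\m$, hence is stable. The unital associative algebra $A$ that it generates is simple by Lemma \ref{lem:assoc}.

Let $g$ be a point of $\GL(V)$, with values in any $k$-algebra, whose image centralizes $\m$. Then $g\rho(x)g^{-1}=\rho(x)+c(x)$ for a linear form $c$ vanishing on commutators. As $\lt$ is perfect, $c=0$. Hence $C_G(\m)$ is the quotient by scalars of the unit group of the commutant of $A$, and it is smooth.

For $x\in\lt$, the element $\rho(x)^p-\rho(x^{[p]})$ is central in $A$. It thus equals $\chi(x)^p$ for a linear form $\chi$ on $\lt$, and $A$ is a simple quotient of the reduced enveloping algebra $U_\chi(\lt)$. Let $L_\chi$ be the reduced identity component of the stabilizer of $\chi$ in $L_{\ad}$. Let $Q\subset\PGL(V)$ be the reduced normalizer of $\m$ in $A^\times/k^\times$.

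An element of $Q(k)$ induces an automorphism of $\m$, hence one of $\lt$. By uniqueness of lifts, $\rho$ intertwines the latter with conjugation. So $Q\to\Aut(\m)$ is injective on $k$-points and sends $Q^0$ into $L_\chi$. Conversely, the connected group $L_\chi$ acts on the finite-dimensional algebra $U_\chi(\lt)$ and preserves each of its finitely many maximal ideals. It therefore acts on $A$, and it does so by inner automorphisms. Thus $Q^0\to L_\chi$ is bijective. Since $Q^0$ is $\Gamma$-stable, it is semisimple, and so is $L_\chi$. It is now enough to prove that $\chi=0$.

Consider first a factor $\mathfrak{sl}_n$ of $\lt$ with $p\mid n$. Its dual is $\mathfrak{pgl}_n$. If $\chi$ is nonzero on this factor, its restriction is represented by a nonscalar matrix $a$. Only finitely many of the matrices $a+c$ with $c\in k$ are conjugate to $a$, so the corresponding factor of $L_\chi$ is $C_{\GL_n}(a)/k^\times$. It has the nontrivial connected central subgroup $k[a]^\times/k^\times$, which contradicts semisimplicity.

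The other factors of $\lt$ have trivial center, so their sum $\mathfrak l'$ embeds in $\m$. An element of $\Gamma$ acts on $\mathfrak{gl}(V)$ through a restricted automorphism $\pm\sigma$, which multiplies scalars by $\pm1$. It thus preserves $\chi|_{\mathfrak l'}$ up to sign. In each simple factor of $\mathfrak l'$ on which $\chi$ is nonzero, consider the line orthogonal to $\ker\chi$ for the invariant form. These lines span a $\Gamma$-stable abelian subalgebra of $\g$. By Proposition \ref{prop:solvable} there are none, so $\chi=0$.
\end{proof}

\subsection{The other types}

\begin{proof}[Proof of Proposition \ref{prop:integrate} for $G$ simple, not of type $A$]
The centralizer is smooth by Theorem \ref{thm:verygood}(b). Let $x=(x_1,\dots,x_d)$ be a basis of $\m$. We must show that $l(x)$ is $G$-conjugate to $x$ for every $l\in L_{\ad}(k)$. All these tuples are bases of $\m$, so their orbits are closed by Lemma \ref{lem:closed}. Setting $R=k[\g^d]^G$, it is thus enough to show that the morphism
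\[
c\colon L_{\ad}\longrightarrow\Spec R,\qquad l\longmapsto[\,l(x)\,],
\]
is constant. Let $R'\subset R$ be the graded subalgebra of functions pulled back, via $\ad$, from $\GL(\g)$-invariant functions on $\End(\g)^d$.

\textbf{Step 1}: $R$ is finite over $R'$. Let $y\in\g^d$ be a common zero of the homogeneous elements of positive degree of $R'$. By the Hilbert--Mumford criterion, the $\ad y_i$ are strictly triangular in a common basis. Since $\ad$ is faithful, the $y_i$ generate a subalgebra consisting of nilpotent elements. By Theorem \ref{thm:verygood}(a), the orbit of $y$ has $0$ in its closure. As $\g^d\to\Spec R$ is surjective, it follows that $R/R'_{>0}R$ is finite-dimensional. The graded Nakayama lemma gives the claim.

\textbf{Step 2}: the functions of $R'$ are constant on the image of $c$. The Lie algebra $\m$ has its own $p$-mapping. The difference with the $p$-mapping of $\g$ takes values in the center of the $p$-envelope of $\m$ in $\g$, which is zero by Proposition \ref{prop:solvable}. So $\g$ is a restricted $\m$-module. The connected group $L_{\ad}$ preserves each maximal ideal of the restricted enveloping algebra of $\m$, so twisting $\g$ by $l$ does not change its composition factors. Now the $\GL(\g)$-invariants of a tuple of endomorphisms depend only on the composition factors of the module that it defines. This gives the claim.

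By the two steps $c$ has finite image. As $L_{\ad}$ is connected and reduced, $c$ is constant.
\end{proof}

\subsection{End of the proof}

\begin{proof}[Proof of Theorem \ref{thm:key}]
By Proposition \ref{prop:classical}, $\m$ is classical. By Proposition \ref{prop:integrate}, the homomorphism $N_G(\m)\to\Aut(\m)$ has smooth kernel, and its image contains the identity component $L_{\ad}$. Hence $N_G(\m)$ is smooth. Its identity component $M$ is semisimple by Lemma \ref{lem:inherit}(a). Moreover $\Lie M$ is the normalizer of $\m$ in $\g$, so it contains $\h$.

Let $C$ be the identity component of the kernel of $M\to L_{\ad}$. It is smooth, hence a product of simple factors of $M$; let $L$ be the product of the others. The isogeny $L\to L_{\ad}$ is injective on root spaces, so it is central. The nonzero weights of $T$ on $\m$ are therefore the roots of $L$. Thus $\m$ contains the $\g_\alpha$ for $\alpha\in\Phi(L)$, and is generated by them. This gives the first inclusion of \eqref{eq:squeeze}.

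The right hand side of \eqref{eq:squeeze} is the kernel of $\Lie M\to\Lie C_{\ad}$. This kernel contains $\m$, so the image of $\h$ in $\Lie C_{\ad}$ is abelian and $\Gamma$-stable. By Lemma \ref{lem:inherit} and Proposition \ref{prop:solvable}, it has zero projection to the factors not of type $E_8$. The product of the factors of type $E_8$ is a subgroup of $G$, so the projection to these is zero by Proposition \ref{prop:solvable} applied to $G$. This gives the second inclusion.
\end{proof}

\section{Consequences for nonreduced subgroups}\label{sec3}

\subsection{The first Frobenius kernel}

We now allow a center. The extra diagonalizable group in the next statement is needed for the induction of Subsection \ref{sec:induction}.

\begin{proposition}\label{prop:kernel}
Let $M$, $Z$ and $H$ be subgroups of an affine algebraic group, where $M$ is reductive with $p$ admissible, and $Z$ is diagonalizable and centralizes $M$. Assume that $X=H_{\red}$ normalizes $M$ and $Z$, that it is strongly irreducible on $M$, and that
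\[
X^0\subset M,\qquad H^0\subset ZM.
\]
Set $Z'=Z\cdot Z(M)$. Then there is a reductive subgroup $M_1\subset M$, normalized by $X$ and containing both $X^0$ and the radical of $M$, such that $H^0\subset Z'M_1$ and $H_{(1)}$ is normal in $Z'M_1$.
\end{proposition}

\begin{proof}
Let $\psi\colon ZM\to M_{\ad}$ be the quotient by $Z'$. Set $\h=\Lie H$ and $\overline\h=d\psi(\h)$. Theorem \ref{thm:key}, applied to $\overline\h$ and $\Gamma=X(k)$, gives semisimple groups $L\subset\overline M\subset M_{\ad}$. The connected group $\psi(H^0)$ normalizes $\overline\h$ and its derived algebra, so it lies in $\overline M$. Let $M_1$ be the reduced identity component of $M\cap\psi^{-1}(\overline M)$. It is normalized by $X$, it is reductive, and it contains $X^0$ and the radical of $M$. Moreover, $H^0\subset\psi^{-1}(\overline M)=Z'M_1$.

Since $Z'$ is central in $Z'M_1$, it remains to show that $\h$ is stable under $M_1$. For a maximal torus $T$ of $M_1$, write
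\[
\Lie(Z'M_1)=\mathfrak c\oplus\bigoplus_\alpha ke_\alpha,\qquad\mathfrak c=\Lie(Z'T),
\]
with root vectors normalized in the usual way. We identify the roots of $M_1$ with those of $\overline M$, and view them as characters of $Z'T$. Let $\alpha\in\Phi(L)$. By \eqref{eq:squeeze}, $\h$ contains elements $e_\alpha+z$ and $e_{-\alpha}+z'$ with $z,z'$ central. It then contains $h_\alpha=[e_\alpha,e_{-\alpha}]$ and $[h_\alpha,e_\alpha+z]=2e_\alpha$. Using \eqref{eq:squeeze} again, we get
\[
\h=(\h\cap\mathfrak c)\oplus\bigoplus_{\alpha\in\Phi(L)}ke_\alpha,\qquad d\beta(\h\cap\mathfrak c)=0\quad\text{for }\beta\notin\Phi(L).
\]
The subalgebra generated by the $e_\alpha$ for $\alpha\in\Phi(L)$ is stable under $M_1$. The torus $T$ fixes $\mathfrak c$, and a root subgroup acts on $y\in\mathfrak c$ by $\Ad(u_\gamma(s))y=y-s\,d\gamma(y)e_\gamma$. Hence $\h$ is stable under $M_1$.
\end{proof}

\subsection{Primitive varieties}

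Let $H$ be a subgroup of a smooth connected group $G$, and $X=H_{\red}$. The variety $G/H$ is primitive exactly when every smooth subgroup containing $X$ has identity component $X^0$ or $G$. Indeed, if $X'\supset X$ is such a subgroup, then $G_{(r)}X'$ contains $H$ for large $r$ and has reduced part $X'$.

\begin{proof}[Proof of Theorem \ref{thm:primitive}]
Let $H$ be a stabilizer and $X=H_{\red}$. By assumption, $H$ contains no nontrivial normal subgroup of $G$. We may assume that $G$ is nontrivial.

\textbf{Case 1}: $G$ is not semisimple. Then $G$ has a nontrivial smooth connected commutative normal subgroup $A$. One can take its largest anti-affine subgroup if $G$ is not affine \cite{Bri}, and the last nontrivial derived subgroup of its radical otherwise. As $A\not\subset X$, primitivity gives $G=AX$. The group $A\cap H$ is normalized by $A$ and by $X$, hence is trivial. Therefore
\[
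\dim\Lie H\leq\dim G-\dim A=\dim X,
\]
and $H$ is smooth.

\textbf{Case 2}: $G$ is semisimple and $X$ contains a maximal torus $T$. Then $\Lie H$ is the sum of $\Lie T$ and of the root spaces indexed by a subset $\Psi$ of roots. Since $p\geq5$, the structure constants do not vanish, so $\Psi$ is closed. Thus $\Lie H=\Lie M$, where $M$ is the smooth connected subgroup generated by $T$ and the root subgroups indexed by $\Psi$ \cite[XXII, 5.4.7]{SGA3}. The group $M$ contains $X^0$, and is normalized by $X=X^0N_X(T)$. By primitivity, $M=X^0$ or $M=G$. The second option would give $G_{(1)}\subset H$. Hence $\Lie H=\Lie X$.

\textbf{Case 3}: $G$ is semisimple and $X$ contains no maximal torus. Proper parabolic subgroups and normalizers of nontrivial tori are smooth proper subgroups containing a maximal torus. By primitivity $X$ lies in none of them, so it is strongly irreducible. Apply Proposition \ref{prop:kernel} with $M=G$ and $Z=1$. By primitivity again, $M_1=G$ or $M_1=X^0$. If $M_1=G$, then $H_{(1)}$ is normal in $G$, hence trivial, and $H$ is \'etale. If $M_1=X^0$, then $H^0=(H^0\cap Z(G))X^0=X^0$.
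\end{proof}

\begin{corollary}\label{cor:isogeny}
Let $G$ and $p$ be as in Theorem \ref{thm:primitive}, and let $H\subset G$ be a subgroup such that $G/H$ is primitive. Then $H=(\ker\varphi)H_{\red}$ for some purely inseparable isogeny $\varphi$ with source $G$. This applies whenever $H_{\red}$ is maximal among smooth proper subgroups, or $H_{\red}^0$ among smooth connected ones.
\end{corollary}

\begin{proof}
Let $K$ be the kernel of the action. By Theorem \ref{thm:primitive}, $H/K$ is smooth. So $H=KH_{\red}=K_{(r)}H_{\red}$ for large $r$, and $K_{(r)}$ is an infinitesimal normal subgroup of $G$.
\end{proof}

\begin{example}
Let $f$ be a homogeneous polynomial in $n\geq2$ variables which is not a $p$-th power, and let $H\subset\PGL_n$ be the stabilizer of the line $kf$. If $\PGL_n/H$ is primitive, then $H$ is smooth, whatever the degree of $f$. Indeed, otherwise $H$ contains a nontrivial infinitesimal normal subgroup of $\PGL_n$, whose Lie algebra contains all root vectors. These are nilpotent, so $x_i\,\partial f/\partial x_j=0$ for all $i\neq j$, a contradiction.
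\end{example}

\subsection{Subgroups with strongly irreducible reduced part}\label{sec:induction}

Let $p\geq7$, so that $p$ is admissible for every reductive group. In the definition of standard type, $K_j$ normalizes $K_i$ for $j\geq i$. So $K_0\cdots K_sX$ is always a subgroup with reduced part $X$, and Theorem \ref{thm:structure} is a converse to this remark.

\begin{proof}[Proof of Theorem \ref{thm:structure}]
We prove the following statement for all $M$, $Z$, $H$ as in Proposition \ref{prop:kernel}. The first assertion of the theorem is the case $M=G$ and $Z=1$.

\smallskip
\emph{There are reductive groups $M=M_0\supset\dots\supset M_s\supset X^0$, infinitesimal normal subgroups $K_i\subset M_i$ and an infinitesimal subgroup $D\subset Z$, all normalized by $X$, such that $H^+=DK_0\cdots K_sX$ contains $H$, and $H^0$ is normal in $(H^+)^0$ with diagonalizable quotient.}
\smallskip

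We argue by induction on the length of the finite scheme $H/X$. If $H=X$ there is nothing to prove. Otherwise, let $Z'$ and $M_1$ be given by Proposition \ref{prop:kernel}, and set $K=H_{(1)}$. The group $Z'M_1X$ contains $H$ and normalizes $K$; let $\pi$ be its quotient map by $K$. As $K\not\subset X$, the scheme $\pi(H)/\pi(X)=H/KX$ has smaller length than $H/X$.

By Lemma \ref{lem:inherit}, the induction hypothesis applies to $\pi(M_1)$, $\pi(Z')$ and $\pi(H)$. It yields a chain $\pi(M_1)=\overline M_1\supset\dots\supset\overline M_s$, together with subgroups $\overline K_i$ and $\overline D$. Let $M_i\subset M_1$ be the reductive subgroup with image $\overline M_i$, and set
\[
K_i'=M_i\cap\pi^{-1}(\overline K_i),\qquad D'=Z'\cap\pi^{-1}(\overline D).
\]
These groups are infinitesimal and normalized by $X$, and $K_i'$ is normal in $M_i$. They map onto $\overline K_i$ and $\overline D$ by faithfully flat homomorphisms. Hence
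\[
H':=\pi^{-1}\big(\overline D\,\overline K_1\cdots\overline K_s\,\pi(X)\big)=KD'K_1'\cdots K_s'X.
\]
Since $H=\pi^{-1}(\pi(H))$, the group $H'$ contains $H$, and $H^0$ is normal in $(H')^0$ with diagonalizable quotient.

We now enlarge $H'$ by a central subgroup, so as to put $K$ and $D'$ in the required form. For an integer $r$, set $D=Z_{(r)}$, $K_0=Z(M)_{(r)}$ and $C=DK_0$. By Lemma \ref{lem:lift}, we have $D'\subset C$ and $K\subset CM_1$ for large $r$. The latter inclusion gives $CK=C\,(M_1\cap CK)$. Define
\[
K_1=(M_1\cap CK)\,K_1',\qquad K_i=K_i'\quad(i\geq2).
\]
Then $K_1$ is infinitesimal, normal in $M_1$ and normalized by $X$, and
\[
H^+:=DK_0K_1\cdots K_sX=CH'.
\]
The diagonalizable group $C$ is central in $Z'M_1$, which contains $(H^+)^0=C\,(H')^0$. So $H^0$ is normal in $(H^+)^0$. The group $(H^+)^0/H^0$ is a quotient of $C\times(H')^0/H^0$, hence is diagonalizable. This completes the induction.

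Finally, assume that $X$ normalizes no reductive subgroup of $M$ having a factor of type $A_{n-1}$ with $p\mid n$, and that $Z=1$. Then the character group of $Z(M)$ has no $p$-torsion, so $Z(M)^0$ is the radical of $M$. Proposition \ref{prop:kernel} thus gives $H^0\subset M_1$, with $K$ normal in $M_1$. The assumption on types passes to $\pi(M_1)$. By induction $\pi(H)=\overline K_1\cdots\overline K_s\,\pi(X)$, and so $H=(KK_1')K_2'\cdots K_s'X$ is of standard type.
\end{proof}

\begin{remark}
The groups $K_i$ are explicit. For $p\geq5$, an isogeny from a simply connected simple group is an iterated Frobenius homomorphism followed by a central isogeny (see \cite[Section 1]{Mac1}). Moreover, if $G$ is simple and $X^0$ lies in no proper parabolic subgroup, then $X^0$ has only finitely many smooth overgroups \cite{LT}, so there are finitely many possible groups $M_i$. For example, let $p\geq11$ and $X=G_2\subset\SL_7$. The connected smooth overgroups of $X$ are $X$, $\SO_7$ and $\SL_7$. Hence the subgroups with reduced part $X$ are the $(\SL_7)_{(a)}(\SO_7)_{(b)}X$ with $0\leq a\leq b$.
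\end{remark}

\subsection{Exotic subgroups}

The Heisenberg algebras met in the proof of Proposition \ref{prop:solvable} were excluded because they give rise to a stable torus. Once stable tori are allowed, they do occur.

\begin{proof}[Proof of Proposition \ref{prop:exotic}]
Let $V$ have basis $e_0,\dots,e_{p-1}$, and embed $\GL(V)$ in $G=\Sp(V\oplus V^*)$ as a Levi subgroup. Let $J\in G$ send $e_i$ to $e_i^*$ and $e_i^*$ to $-e_i$. It acts on $\mathfrak{gl}(V)$ by $a\mapsto-{}^ta$. Let $S\subset\GL(V)$ be the two-dimensional torus acting by $e_i\mapsto\lambda\mu^ie_i$, and set $X=S\cup JS$.

The $2p$ weights of $S$ on $V\oplus V^*$ are distinct, and $J$ exchanges the lines $ke_i$ and $ke_i^*$. So $X$ stabilizes no nonzero isotropic subspace, and lies in no proper parabolic subgroup of $G$.

Define $x\in\End(V)$ by $xe_i=\sqrt{i+1}\,e_{i+1}$ for $i<p-1$ and $xe_{p-1}=0$, and let $y={}^tx$. Then
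\[
[y,x]=1,\qquad x^p=y^p=0.
\]
The span of $1$, $x$ and $y$ is a restricted subalgebra of $\mathfrak{gl}(V)$, stable under $S$ and $J$. Let $E$ be the corresponding subgroup of height one, and set $H=EX$. Then $H_{\red}=X$, and $H^0=ES$ is solvable and not commutative.

Assume that $H\subset H^+=K_0\cdots K_sX$ as in Theorem \ref{thm:structure}. Then $(H^+)^0$ is solvable, so $K_i$ is a solvable infinitesimal normal subgroup of $M_i$. By Theorem \ref{thm:lie}(c), the Lie algebra of $(M_i)_{\ad}$ has no nonzero solvable ideal, so $K_i$ is central in $M_i$. The $K_i$ thus commute with each other and with $S=X^0\subset M_s$. Hence $(H^+)^0$ is commutative, a contradiction.
\end{proof}

\textbf{Problem}: The two exotic parabolic subgroups of \cite{Mac1} show that Theorem \ref{thm:primitive} fails for $p=2$. We do not know whether it holds for $p=3$, or for type $E_8$ when $p=5$. Which primitive homogeneous varieties admit a faithful action with nonreduced stabilizer in these remaining cases?

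\end{document}
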